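# A short proof of the denominator identity for twisted affine Lie superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Reif's denominator identity directly from the list of roots. The quotient of the two sides is an elliptic function without poles, and we evaluate it at a point where the isotropic roots cancel against even roots. The same argument covers zero and nonzero dual Coxeter number.

## 1. Introduction

**Known results.** Kac and Wakimoto [KW] formulated denominator identities for basic and untwisted affine Lie superalgebras. Complete proofs are due to Gorelik [G1, G2] and, for dual Coxeter number $h^\vee=0$, to Gorelik and Reif [GR]. Reif [R] proved the twisted case. For $h^\vee\neq0$ the identity also follows from the later character formulas of Gorelik and Kac [GK]. I know of no other proof of the whole twisted theorem.

The proof in [R] rests on the denominator identity for finite-dimensional superalgebras, the Casimir operator on Verma modules, specially chosen simple roots, and an analysis of regular orbits and stabilizers. It needs separate arguments for $h^\vee\ne0$ and $h^\vee=0$.

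**What is new.** We prove the whole theorem without this machinery. Let $E=\hat R/R$ be the quotient of the affine and finite denominators. The theorem says that a sum $\Phi=\sum_t t(1/E)$ equals $1/f(q)$. After a reformulation (§3), there are three steps.

1. Reflection symmetry removes the poles of $\Phi$, so Liouville's theorem applies (§4).
2. Putting $e^\beta=-1$ for an isotropic root $\beta$ turns $\Phi$ into the same sum for a smaller root system (§5). If $h^\vee=0$, only imaginary roots survive this process, and their product is $f(q)$.
3. What remains otherwise is a classical Macdonald identity. We prove it too (§6), so that not even Jacobi's triple product is assumed.

**Sources of the ideas.** Step 1 is modelled on arguments for ordinary affine root systems [M1, M2, RS]. Elliptic functions were used for the strange series in [Z, Ro], and for $\widehat{\mathfrak{gl}}(2|2)$ in [G3]. The cancellation in step 2 mirrors the effect of the Duflo–Serganova functor on characters [HR]. Step 3 uses the heat equation, a device going back to Jacobi and applied to Macdonald's identities by Fegan [F]. No result of these papers is used.

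We write $(u;p)=\prod_{n\ge0}(1-up^n)$.

## 2. The theorem

We recall van de Leur's root data [vdL], as given in [R]. A root has the form $\alpha+n\delta$ with $\alpha\in\mathfrak h^*$, and we call $n$ its *degree*. The roots of degree $0$ are those of the finite part $\mathfrak g$. Roots with $\alpha\ne0$ have multiplicity one.

### The classical families

Here $\mathfrak h^*$ has an orthogonal basis consisting of $a$ vectors of type $\mathfrak{so}$ and $b$ vectors of type $\mathfrak{sp}$. We allow all $a,b\geq 0$ that are not both zero. Put $k=\max(a,b)$ and $l=\min(a,b)$.

Call the vectors of the more numerous type $\varepsilon_1,\dots,\varepsilon_k$, choosing type $\mathfrak{so}$ if $a=b$. Call the others $\delta_1,\dots,\delta_l$. Normalize $(\varepsilon_i,\varepsilon_i)=1=-(\delta_j,\delta_j)$.

With $r$ as in the table, the even roots $\pm\varepsilon_i\pm\varepsilon_{i'}$, $\pm\delta_j\pm\delta_{j'}$ (distinct indices) and the odd roots $\pm\varepsilon_i\pm\delta_j$ occur in the degrees $n\in r\mathbb Z$. Every other root is imaginary or involves a single basis vector $\xi$. A star marks odd roots. We put $c=1$ if $a=b$ and $c=0$ otherwise.

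| family | $r$ | $h^\vee$ | $\xi$ of type $\mathfrak{so}$ | $\xi$ of type $\mathfrak{sp}$ | multiplicity of $n\delta$ |
|---|---|---|---|---|---|
| $A(2a,2b-1)^{(2)}$ | 1 | $\lvert 2a-2b+1\rvert$ | $\pm\xi$ (all $n$); $\pm2\xi$ ($n$ odd) | $\pm\xi^*$ (all $n$); $\pm2\xi$ ($n$ even) | $a+b$ |
| $A(2a-1,2b-1)^{(2)}$ | 1 | $2(k-l)$ | $\pm2\xi$ ($n$ odd) | $\pm2\xi$ ($n$ even) | $a+b$ ($n$ even); $a+b-1-c$ ($n$ odd) |
| $A(2a,2b)^{(4)}$ | 2 | $k-l$ | $\pm\xi$ ($n$ even); $\pm\xi^*$ ($n$ odd); $\pm2\xi$ ($n\in2+4\mathbb Z$) | $\pm\xi$ ($n$ odd); $\pm\xi^*$ ($n$ even); $\pm2\xi$ ($n\in4\mathbb Z$) | $a+b$ ($n\in4\mathbb Z$); $a+b+1-c$ ($n\in2+4\mathbb Z$); $1^*$ ($n$ odd) |
| $D(a+1,b)^{(2)}$ | 2 | $k-l$ | $\pm\xi$ (all $n$) | $\pm\xi^*$ (all $n$); $\pm2\xi$ ($n$ even) | $a+b$ ($n$ even); $1$ ($n$ odd) |

The algebra $C(b+1)^{(2)}$ is the case $a=0$ of the last row.

### The algebra $G(3)^{(2)}$

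Let $\nu_1+\nu_2+\nu_3=0$ be short roots of $G_2$, of norm $2$. Let $\eta$ be orthogonal to them, of norm $-2$. Then $h^\vee=3$ and the roots are as follows.

| degree | even roots | odd roots |
|---|---|---|
| even | $0$ (three times, $n\neq0$), $\pm\nu_3$, $\pm(\nu_1-\nu_2)$, $\pm2\eta$ | $\pm\eta\pm\nu_1$, $\pm\eta\pm\nu_2$ |
| odd | $\pm\nu_1$, $\pm\nu_2$, $\pm(\nu_1-\nu_3)$, $\pm(\nu_2-\nu_3)$ | $\pm\eta$, $\pm\eta\pm\nu_3$ |

In the coordinates of [R], $\nu_1=\varepsilon_2+\varepsilon_1$, $\nu_2=\varepsilon_2-\varepsilon_1$ and $\eta=\varepsilon_3$.

### The group $T'$

Let $\hat\Delta'$ be the set of even roots of positive norm. Their reflections generate a group $\hat W'$, and those of degree $0$ generate a subgroup $W'$. Put $\alpha^\vee=2\alpha/(\alpha,\alpha)$ and
$$t_\mu(\lambda)=\lambda+(\lambda,\delta)\mu-\big((\lambda,\mu)+\tfrac12(\mu,\mu)(\lambda,\delta)\big)\delta .$$

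In the classical families, $T'=\{t_\mu:\mu\in M'\}$, where the lattice $M'$ is spanned by the $n\alpha^\vee$ with $\alpha+n\delta\in\hat\Delta'$. The sign is trivial on $T'$, except for $A(2a-1,2b-1)^{(2)}$ with $a\ge b$, where $\operatorname{sgn}t_\mu=(-1)^{\sum_i(\mu,\varepsilon_i)}$.

For $G(3)^{(2)}$, the vectors $\nu_1+\delta,\ \nu_2-\delta,\ \nu_3$ identify $\hat\Delta'$ with $G_2+2\mathbb Z\delta$. So $\hat W'$ is the affine Weyl group of $G_2$. Its translations are the $t_\mu$ with $\mu\in2Q^\vee$, where $Q^\vee$ is the coroot lattice, and its linear parts form a dihedral group of order $12$. The group $W'$ is a Klein four-group. We let $T'$ consist of the elements whose linear part has order $1$ or $3$. Then $\hat W'=T'\rtimes W'$ and the sign is trivial on $T'$.

In all cases $T'$ permutes the even roots and permutes the odd roots.

### Statement

Choose any positive system $\Delta^+$ of $\mathfrak g$, with Weyl vector $\rho$. A root is positive if it lies in $\Delta^+$ or has positive degree. Put $q=e^{-\delta}$ and $\hat\rho=h^\vee\Lambda_0+\rho$, where $(\Lambda_0,\delta)=1$ and $\Lambda_0$ is orthogonal to itself and to $\mathfrak h^*$. Counting roots with multiplicity, set
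$$\hat R_0=\prod_{\gamma>0\text{ even}}(1-e^{-\gamma}),\qquad \hat R_1=\prod_{\gamma>0\text{ odd}}(1+e^{-\gamma}),\qquad \hat R=\hat R_0/\hat R_1 .$$
Define $R$ in the same way from $\Delta^+$.

**Theorem (Reif).** *The sum below is a well-defined formal series, and*
$$e^{\hat\rho}\hat R=f(q)\sum_{t\in T'}\operatorname{sgn}(t)\,t(e^{\hat\rho}R),\tag{1}$$
*where*
$$f(q)=\begin{cases}1&\text{if }h^\vee\neq0,\\ (q;q^2)^{-2}&\text{for }A(2k-1,2k-1)^{(2)},\\ (-q;q^2)^{-1}&\text{for }A(2k,2k)^{(4)},\\ (q;q^2)&\text{for }D(k+1,k)^{(2)}.\end{cases}$$

This is Theorem 1.1 of [R], with two slips in the arXiv text corrected.

- The products for $f$ are printed there without the factor containing $q^1$. The same factor is dropped there from the expansions of $\hat R$.
- For $G(3)^{(2)}$, the group $T'$ is described there as a group of translations, while the proof uses $\hat W'=T'\rtimes W'$. Our $T'$ has this property, so (1) is the identity actually proved in [R]. The remark in §5 shows that the version with translations alone is false.

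## 3. Reformulation

Regard each $e^\lambda$ as a function on the domain $|q|<1$ in $\hat{\mathfrak h}$, and put $E=\hat R/R$. We have
$$e^\rho R=\frac{\prod_{\alpha\in\Delta^+\text{ even}}2\sinh(\alpha/2)}{\prod_{\alpha\in\Delta^+\text{ odd}}2\cosh(\alpha/2)}.\tag{2}$$
Changing $\Delta^+$ changes (2) at most by a sign and does not change $E$.

### One formula for all classical families

Put $p=q^r$, $\sqrt p=e^{-r\delta/2}$, $x_i=e^{\varepsilon_i}$ and $y_j=-e^{\delta_j}$. Define
$$\theta(u)=(u;p)(p/u;p),\qquad [u]=(pu;p)(p/u;p),\qquad [u,v]=[uv][u/v]=[v,u].$$
For $\Omega\subset\{\pm1,\pm\sqrt p\}$, let $\Omega^c$ be its complement, let $\Omega_0=\Omega\cap\{\pm1\}$, and put
$$g_\Omega(u)=\frac{\prod_{\omega\in\Omega}\theta(\omega u)}{\prod_{\omega\in\Omega_0}(1-\omega u)}.$$
Then $g_\Omega(u)\,g_{\Omega^c}(u)=[u^2]$.

Using $(1-u^2)/(1+u)=1-u$, we read off from §2 that the roots involving only $\xi$ contribute $g_\Omega(e^\xi)$ to $E$, and that the imaginary roots contribute $\kappa\,(p;p)^{k+l}$:

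| family | $\Omega$, type $\mathfrak{so}$ | $\Omega$, type $\mathfrak{sp}$ | $\kappa$ |
|---|---|---|---|
| $A(2a,2b-1)^{(2)}$ | $\{1,\pm\sqrt p\}$ | $\{1\}$ | $1$ |
| $A(2a-1,2b-1)^{(2)}$ | $\{\pm\sqrt p\}$ | $\{\pm1\}$ | $(q;q^2)^{-1-c}$ |
| $A(2a,2b)^{(4)}$ | $\{1,\sqrt p\}$ | $\{1,\sqrt p\}$ | $(q;q^2)(q^2;q^4)^{-c}$ |
| $D(a+1,b)^{(2)}$ | $\{1,\sqrt p\}$ | $\{1,\sqrt p\}$ | $(q;q^2)$ |

Note that $\kappa=f$ whenever $k=l$.

From now on $\Omega$ is the set belonging to the $\varepsilon_i$. In every row, the set belonging to the $\delta_j$ is then $-\Omega^c$. Hence
$$E=E_{k,l}(x;y)=\kappa\,(p;p)^{k+l}\prod_i g_\Omega(x_i)\prod_j g_{\Omega^c}(y_j)\,\frac{\prod_{i<i'}[x_i,x_{i'}]\prod_{j<j'}[y_j,y_{j'}]}{\prod_{i,j}[x_i,y_j]}.\tag{3}$$
The tables also give
$$h:=rh^\vee=2(k-l-1)+|\Omega|,\qquad M'=\Big\{r\sum n_i\varepsilon_i:\ n\in L_k\Big\}.$$
Here $L_k=\mathbb Z^k$ if $\Omega\neq\Omega_0$, and $L_k=\{n\in\mathbb Z^k:\sum n_i\text{ even}\}$ if $\Omega=\Omega_0$. The translation indexed by $n$ replaces $x$ by $p^nx=(p^{n_1}x_1,\dots,p^{n_k}x_k)$.

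### Symmetry and convergence

The first lemma is the usual skew-invariance of the denominator.

**Lemma 1.** *For $t\in T'$ we have $t(e^{\hat\rho}\hat R)=\operatorname{sgn}(t)\,e^{\hat\rho}\hat R$.*

*Proof.* In the classical families, put $\Theta(u,v)=u^{-1}\theta(uv)\theta(u/v)=-\Theta(v,u)$. By (2) and (3), up to a factor depending only on $y$ and $q$, the function $e^{\hat\rho}\hat R$ is
$$e^{h^\vee\Lambda_0}\prod_i\Big(x_i^{-|\Omega_0|/2}\prod_{\omega\in\Omega}\theta(\omega x_i)\Big)\frac{\prod_{i<i'}\Theta(x_i,x_{i'})}{\prod_{i,j}\Theta(x_i,y_j)}.$$
The map $t_{r\varepsilon_i}$ multiplies $e^{h^\vee\Lambda_0}$ by $(\sqrt p\,x_i)^h$. Since $\theta(pu)=-\theta(u)/u$, it multiplies each $\Theta$ containing $x_i$ by $(\sqrt p\,x_i)^{-2}$. It multiplies the $i$-th bracket by $\sigma(\sqrt p\,x_i)^{-|\Omega|}$, where $\sigma=(-1)^{|\Omega\cap\{1,\sqrt p\}|}$. The total multiplier is $\sigma$. On $L_k$, the character $\sigma^{\sum n_i}$ is trivial unless $\Omega=\{\pm\sqrt p\}$, and it always equals $\operatorname{sgn}$.

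For $G(3)^{(2)}$, take the simple roots $\beta=\eta-\nu_1$, $\nu_1-\nu_2$, $-\nu_3$ and $\alpha_0=\delta-\eta+\nu_3$. Then $\hat\rho=3\Lambda_0-\beta$. The group $\hat W'$ is generated by the reflections in $\nu_1-\nu_2$, $-\nu_3$ and $\gamma=\alpha_0+\beta$. The first two negate (2) and fix $E$. The third fixes $\hat\rho$, exchanges $\alpha_0$ and $-\beta$, and permutes the positive roots outside the span of $\alpha_0,\beta$. It negates the remaining factor $(1-e^{-\gamma})/\big((1+e^{-\alpha_0})(1+e^{-\beta})\big)$. ∎

**Lemma 2.** *The functions $\hat R_1\cdot t(e^{\hat\rho}R)$, $t\in T'$, are holomorphic. The sum of their absolute values converges locally uniformly.*

*Proof.* Work on a compact set, and let $t=t_\mu$. For $\alpha\in\Delta^+$, let $\gamma$ be the positive one of the roots $\pm t\alpha$. Its degree is $|(\alpha,\mu)|$. The factor of $\alpha$ in (2) is sent to $\pm e^{\gamma/2}(1-e^{-\gamma})$ or $e^{\gamma/2}(1+e^{-\gamma})$.

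The denominators $1+e^{-\gamma}$ cancel distinct factors of $\hat R_1$, and all subproducts of $\hat R_0$ and $\hat R_1$ are uniformly bounded. So each term is holomorphic, and is bounded by a constant times
$$|e^{h^\vee\mu}|\,|q|^{h^\vee(\mu,\mu)/2+N(\mu)},\qquad 2N(\mu)=\sum_{\alpha\in\Delta^+\text{ odd}}|(\alpha,\mu)|-\sum_{\alpha\in\Delta^+\text{ even}}|(\alpha,\mu)| .$$

If $h^\vee>0$, the quadratic exponent gives convergence. For $G(3)^{(2)}$ the same estimate applies to each of the three cosets of the translation subgroup in $T'$, up to a factor $e^{O(|\mu|)}$.

If $h^\vee=0$, then $k=l$ and the $\varepsilon_i$ have type $\mathfrak{so}$. Put $\|\mu\|=\sum_i|(\mu,\varepsilon_i)|$. The roots $\varepsilon_i\pm\delta_j$, $\varepsilon_i\pm\varepsilon_{i'}$ and (if present) $\varepsilon_i$ give
$$2N(\mu)\ge\big(2k-2(k-1)-1\big)\|\mu\|=\|\mu\|,$$
which again gives convergence. ∎

By the two lemmas,
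$$\Phi:=\sum_{t\in T'}t(1/E)=\frac{\sum_{t}\operatorname{sgn}(t)\,\hat R_1\cdot t(e^{\hat\rho}R)}{e^{\hat\rho}\hat R_0}\tag{4}$$
is meromorphic, and it can be evaluated term by term wherever $\hat R_0\ne0$. As an identity of functions, (1) says
$$\Phi=1/f(q).\tag{5}$$

This also implies the formal identity. On the open set where $|e^{-\gamma}|<1$ for all positive roots $\gamma$, each term of (1) is the sum of its formal expansion. That expansion is $e^{\hat\rho}$ times a Laurent series with integer coefficients. By Lemma 2 and Cauchy's formula, the coefficients of any given monomial can be summed over $t$. A convergent series of integers has only finitely many nonzero terms. So the formal sum is well defined and equals the expansion of the analytic sum.

It remains to prove (5).

## 4. Liouville's theorem

Let $V$ be the complex span of the $\varepsilon_i$, or of the $\nu_i$ for $G(3)^{(2)}$. Identifying $\mathfrak h$ with $\mathfrak h^*$, we view $\Phi$ as a function of $q$, $v\in V$ and $v'\in V^\perp$.

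**Lemma 3.** *$\Phi$ does not depend on $v$.*

*Proof.* First, $\Phi$ is $\hat W'$-invariant. It is clearly invariant under $T'$, and under any group $W_0$ that fixes $E$ and normalizes $T'$. For $G(3)^{(2)}$ take $W_0=W'$. In the classical families take the signed permutations of the $\varepsilon_i$, and use $s_{n\delta-\alpha}=t_{n\alpha^\vee}s_\alpha$. In both cases $\hat W'\subset T'W_0$.

Fix $q$ and a generic $v'$. By (4), the poles of $\Phi$ in $V$ lie on the hyperplanes $\gamma=2\pi im$, with $\gamma=\alpha+n\delta\in\hat\Delta'$ and $m\in\mathbb Z$. They are at most simple, because $|q|<1$ and no two positive roots of $\hat\Delta'$ are proportional.

The reflection in such a hyperplane is $s_\gamma$ followed by the shift $v\mapsto v+2\pi im\alpha^\vee$. This shift fixes $\Phi$, because all roots pair integrally with $\alpha^\vee$. So $\Phi$ is an even function of the coordinate normal to the hyperplane. An even function cannot have a simple pole. Hence $\Phi$ is holomorphic on $V$.

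Finally, $\Phi$ has the periods $2\pi i\alpha^\vee$, and $\mu\log q$ for $t_\mu\in T'$. These span $V$ over $\mathbb R$. So $\Phi$ is bounded, and therefore constant. ∎

## 5. Evaluation

### The classical families

Write $\Phi_{k,l}=\sum_{n\in L_k}1/E_{k,l}(p^nx;y)$, keeping $\Omega$ and $\kappa$ fixed. By Lemma 3 we may put
$$x_1=y_1,\ \dots,\ x_l=y_l,$$
with $y$ and the other $x_i$ generic. At such a point $\hat R_0\neq0$.

If $n_j\ne0$ for some $j\le l$, the $n$-th term vanishes, since it contains the factor $[p^{n_j}x_j/y_j]=[p^{n_j}]=0$.

In the other terms, each pair $x_j=y_j=u$ drops out of (3). Indeed, for each other variable $w$, the factor $[u,w]$ occurs once in the numerator and once in the denominator. The remaining factors of the pair give
$$\frac{(p;p)^2\,g_\Omega(u)\,g_{\Omega^c}(u)}{[u,u]}=\frac{(p;p)^2\,[u^2]}{[u^2]\,[1]}=1 .$$
Therefore
$$\Phi_{k,l}=\Phi_{k-l,0}.$$

If $k=l$, the right side is the single term $1/\kappa=1/f$. This proves (5) for $k=l$, and in particular whenever $h^\vee=0$. If $k>l$, then (5) follows from the next proposition, proved in §6.

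**Proposition 4.** *In each classical family with $l=0$ and $k\ge1$, we have $\Phi_{k,0}=1$.*

### The algebra $G(3)^{(2)}$

Here $\Phi=\sum_{w\in\hat W'/W'}w(1/E)$. By Lemma 3 we may evaluate it at a generic point with $e^\beta=-1$, where $\beta=\eta-\nu_1$.

If $w^{-1}\beta$ has nonzero degree, then $w(1/E)$ contains a factor $1+e^{\pm\beta}$ and vanishes. Otherwise $w^{-1}\beta$ is one of $\eta\pm\nu_1$, $\eta\pm\nu_2$. The group $W'$ permutes these four roots simply transitively. So the sum reduces to a sum over the stabilizer $H$ of $\beta$ in $\hat W'$.

Now substitute $e^\eta=-e^{\nu_1}$ in $E$. In even degrees, the odd roots cancel $\pm2\eta$, $\pm\nu_3$, $\pm(\nu_1-\nu_2)$ and two of the three zeros. In odd degrees, they cancel $\pm\nu_1$, $\pm\nu_2$ and $\pm(\nu_1-\nu_3)$. With $\zeta=\nu_2-\nu_3$ and $z=e^\zeta$, what remains is
$$J(z)=(q^2;q^2)(qz;q^2)(q/z;q^2).$$

An element of $H$ fixes $\nu_1$, so its linear part is $1$ or $s_\zeta$. Thus $H$ is generated by $s_{\zeta+\delta}$ and $t_{2\zeta^\vee}$. Its elements send $z$ to $q^{4n}z$ and $q^{4n+2}/z$ for $n\in\mathbb Z$, each once. Since $J(z)=J(1/z)$, we get
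$$\Phi=\sum_{n\in\mathbb Z}1/J(q^{2n}z).$$
This is $\Phi_{1,0}$ for $\Omega=\{\pm\sqrt p\}$, with $z=x_1^2$. It equals $1$ by Proposition 4.

**Remark.** Translations alone do not suffice for $G(3)^{(2)}$. If the sum of $t(1/E)$ over the translations in $\hat W'$ were $1$, summing over their three cosets in $T'$ would give $\Phi=3$.

The larger lattice spanned by the $n\alpha^\vee$ also fails, for any sign character. It contains $\mu=(\nu_1-\nu_3)/3$, and $t_\mu$ would preserve the right side of (1) up to sign. But $t_\mu\beta=\beta+\delta$ is not a root, so $t_\mu$ does not preserve the poles of the left side.

## 6. Proof of Proposition 4

By Lemma 3, $\Phi=\Phi_{k,0}$ depends only on $q$. We show that it tends to $1$ as $q\to0$ and that its derivative vanishes.

Put $\varrho_i=k-i+|\Omega_0|/2$. Up to sign, (2) is
$$\prod_i\Big(x_i^{-|\Omega_0|/2}\prod_{\omega\in\Omega_0}(1-\omega x_i)\Big)\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1})=\sum_\lambda c_\lambda x^\lambda .$$
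By the Vandermonde determinant and column operations, this is a multiple of $\det(x_i^{-\varrho_j}\pm x_i^{\varrho_j})$. So every $\lambda$ that occurs is a signed permutation of $\varrho$. Equation (4) now reads
$$\sum_{n\in L_k}\sum_\lambda \operatorname{sgn}(n)\,c_\lambda\,x^{\lambda+hn}\,p^{\,n\cdot\lambda+h|n|^2/2}=\Phi\,I\,x^{-\varrho}\,P,\tag{6}$$
where $h=2k-2+|\Omega|>0$ and
$$I=\kappa\,(p;p)^k,\qquad P=\prod_{i<j}\theta(x_ix_j)\theta(x_i/x_j)\prod_i\prod_{\omega\in\Omega}\theta(\omega x_i).$$

**The limit.** We have $|\lambda_i|\le h/2$. Equality holds for at most one $i$, and only if $\Omega=\Omega_0$, in which case $L_k$ contains no unit vector. So every term of (6) with $n\neq0$ has a positive power of $p$. As $q\to0$, both the left side and $Ix^{-\varrho}P$ tend to $\sum c_\lambda x^\lambda$. Hence $\Phi\to1$.

**The derivative.** Let $\nabla=(x_1\partial_{x_1},\dots,x_k\partial_{x_k})$. Since
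$$|\lambda+hn|^2-|\varrho|^2=2h\big(n\cdot\lambda+h|n|^2/2\big),$$
the heat operator $\nabla^2-|\varrho|^2-2h\,p\partial_p$ kills the left side of (6).

For $|p|<|u|<1$ we have $\log\theta(u)=-\sum_{m\ne0}u^m/(m(1-p^m))$. So in the region $|p|^{1/2}<|x_1|<\dots<|x_k|<1$ we have $P=e^G$, where
$$G=-\sum_{m\neq0}\frac{\sum_{i<j}(x_i^mx_j^m+x_i^mx_j^{-m})+s_m\sum_ix_i^m}{m(1-p^m)},\qquad s_m=\sum_{\omega\in\Omega}\omega^m .$$
Applying the heat operator to the right side of (6), with $C=\Phi I$, gives
$$2h\,p\partial_pC=C\,\big(\nabla G\cdot\nabla G+\nabla^2G-2\varrho\cdot\nabla G-2h\,p\partial_pG\big).$$

Take constant terms in $x$. Since $G$ has none, only $\nabla G\cdot\nabla G$ contributes, through the products of its terms $m$ and $-m$. We obtain
$$-p\partial_pC=\frac kh\big((2k-2)\mathcal L(p)+S\big)\,C,\tag{7}$$
where
$$\mathcal L(p)=\sum_{m\ge1}\frac{p^m}{(1-p^m)^2},\qquad S=\sum_{m\ge1}\frac{s_ms_{-m}\,p^m}{(1-p^m)^2}.$$
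The values are as follows.

| $\Omega$ | $h$ | $s_ms_{-m}$ | $S$ | $I$ |
|---|---|---|---|---|
| $\{1\}$ | $2k-1$ | $1$ | $\mathcal L(p)$ | $(p;p)^k$ |
| $\{1,\pm\sqrt p\}$ | $2k+1$ | $1$ ($m$ odd); $1+2p^{-j}(1+p^j)^2$ ($m=2j$) | $3\mathcal L(p)$ | $(p;p)^k$ |
| $\{\pm1\}$, $\{\pm\sqrt p\}$ | $2k$ | $0$ ($m$ odd); $4$ ($m$ even) | $4\mathcal L(p^2)$ | $(p;p)^{k-1}(p^2;p^2)$ |
| $\{1,\sqrt p\}$ | $2k$ | $p^{-m/2}(1+p^{m/2})^2$ | $\mathcal L(\sqrt p)$ | $(p;p)^{k-1}(\sqrt p;\sqrt p)$ |

Since $-p\partial_p\log(p^d;p^d)=d\,\mathcal L(p^d)$, in every row $I$ also satisfies (7). So $\Phi=C/I$ is constant, and it equals its limit $1$. This proves Proposition 4 and the theorem. ∎

## References

[F] H. D. Fegan, The heat equation and modular forms, *J. Differential Geom.* 13 (1978).

[G1] M. Gorelik, Weyl denominator identity for finite-dimensional Lie superalgebras, *Progr. Math.* 295 (2012), 167–188.

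[G2] M. Gorelik, Weyl denominator identity for affine Lie superalgebras with non-zero dual Coxeter number, *J. Algebra* 337 (2011); arXiv:0911.5594.

[G3] M. Gorelik, Weyl denominator identity for the affine Lie superalgebra $\widehat{\mathfrak{gl}}(2|2)$, arXiv:1007.4305.

[GK] M. Gorelik and V. G. Kac, Characters of (relatively) integrable modules over affine Lie superalgebras, *Jpn. J. Math.* 10 (2015); arXiv:1406.6860.

[GR] M. Gorelik and S. Reif, A denominator identity for affine Lie superalgebras with zero dual Coxeter number, *Algebra Number Theory* 6 (2012); arXiv:1012.5879.

[HR] C. Hoyt and S. Reif, Grothendieck rings for Lie superalgebras and the Duflo–Serganova functor, *Algebra Number Theory* 12 (2018), 2167–2184.

[KW] V. G. Kac and M. Wakimoto, Integrable highest weight modules over affine superalgebras and number theory, *Progr. Math.* 123 (1994), 415–456.

[M1] I. G. Macdonald, Affine root systems and Dedekind's $\eta$-function, *Invent. Math.* 15 (1972), 91–143.

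[M2] I. G. Macdonald, A formal identity for affine root systems, *Amer. Math. Soc. Transl. Ser. 2*, 210 (2003).

[R] S. Reif, Denominator identity for twisted affine Lie superalgebras, *IMRN* 2014, no. 15, 4146–4178; arXiv:1110.4155.

[Ro] H. Rosengren, Sums of triangular numbers from the Frobenius determinant, arXiv:math/0504272.

[RS] H. Rosengren and M. Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, arXiv:math/0505213.

[vdL] J. W. van de Leur, A classification of contragredient Lie superalgebras of finite growth, *Comm. Algebra* 17 (1989), 1815–1841.

[Z] D. Zagier, A proof of the Kac–Wakimoto affine denominator formula for the strange series, *Math. Res. Lett.* 7 (2000), 597–604.
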